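\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{{\sf G}}
\newcommand{\wG}{\widehat{\sf G}}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\gA}{{\sf A}}
\newcommand{\gC}{{\sf C}}
\newcommand{\gI}{{\sf I}}
\newcommand{\gJ}{{\sf J}}
\newcommand{\gK}{{\sf K}}
\newcommand{\gL}{{\sf L}}
\newcommand{\gN}{{\sf N}}
\newcommand{\gS}{{\sf S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dft}{\operatorname{def}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
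\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Maximal spanning vectors and phase retrieval\\ for irreducible representations in almost every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\vspace{-1.5cm}

\begin{abstract}
Let $\pi$ be an irreducible projective unitary representation of a group in a Hilbert space of finite dimension $d$. A vector is maximal spanning if the rank-one operators attached to its orbit span all operators. For finite groups such vectors are conjectured to exist always. We prove that they exist, for all groups at once, whenever $d$ lies outside a set with $O(x^{0.97})$ elements up to $x$. In every dimension, almost every orbit spans a space of operators of codimension $O(d^{7/4}\sqrt{\log d})$. The main step is an injectivity theorem for Clebsch--Gordan matrices, proved in Gaussian Fock space. It forces any large counterexample to come from a non-solvable finite group which is nearly of central type.
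\end{abstract}

\tableofcontents

%-------------------------------------------------------------------------------
\section{Introduction}\label{intro}
%-------------------------------------------------------------------------------

Let $\G$ be a group and $\pi$ an irreducible projective unitary representation of $\G$ in a complex Hilbert space $\HH$ of finite dimension $d$. Each vector $v\in\HH$ turns operators into functions on the group by the rule
\begin{equation}\label{berezin}
[\mathcal B_v(A)](x):=\big\langle A\pi(x)v,\pi(x)v\big\rangle\,,\qquad A\in\mathbb B(\HH)\,,\ x\in\G\,.
\end{equation}
One calls $v$ {\it maximal spanning} if $\mathcal B_v$ is injective, which means that the rank-one operators $\pi(x)v\otimes\overline{\pi(x)v}$ span $\mathbb B(\HH)$. This property is also known as matrix recovery \cite{BBCE,BFO} and, in quantum theory, as informational completeness of the covariant measurement generated by $v$ \cite{DPS}. It implies {\it phase retrieval}: the numbers $|\langle h,\pi(x)v\rangle|$ determine every $h\in\HH$ up to a unimodular factor. Our subject is the conjecture, going back to Li, Juste, Brennan, Cheng and Han \cite{LJ} (see also \cite{CH}), that {\it every irreducible projective representation of a finite group has a maximal spanning vector}.

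\medskip
The published results known to us concern special families of groups. Projective representations of finite Abelian groups are treated in \cite{LJ}, some further finite groups in \cite{CH}, and the affine groups of prime fields in \cite{BFO}; for the conditioning of the latter see \cite{Li}. The weaker phase retrieval property is obtained in \cite{FO} for simply connected nilpotent Lie groups and for $p$-groups of exponent $p$ and small order. An infinite-dimensional analogue for wavelet transforms has recently been proved in \cite{Fu}. The spanning results rest on an explicit description of $\pi\otimes\overline\pi$ or of its commutant, which is out of reach for a general group.

\medskip
We shall use no such description. Suppose that an irreducible representation $\xi$ of dimension $s$ occurs $m$ times in $\pi\otimes\overline\pi$; one always has $m\le s$. The $\xi$-component of a pure tensor $u\otimes w$ is an $s\times m$ matrix $\WW_{u,w}(\xi)$, bilinear in $(u,w)$, and the conjecture says that all these matrices are generically injective. We restrict the possible failures in three stages.

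\medskip
1. In Section \ref{small} a dimension count shows that a failure requires $m>d/2$. This preliminary step combines known arguments on the geometric rank of tensors \cite{KMZ,AKZ,CM} with Schur's lemma.

\medskip
2. In Section \ref{large} we show that a failure requires $s-m=O(s^{3/4}\sqrt{\log s})$. This is the heart of the paper. We take $u$ and $w$ Gaussian and expand a bounded null vector of $\WW_{u,w}(\xi)$ in Hermite polynomials. By the orthogonality relations, in low degrees the matrix is approximately a creation operator of size $\sqrt s$ plus an annihilation operator of size $\sqrt m$. If $s-m$ is large, the Hermite components must then grow too fast for a bounded function. Creation and annihilation operators are a familiar tool for bounding norms of Gaussian matrices; see \cite{BKN} for a recent systematic treatment. Here they give exact injectivity for a matrix which has only $2d$ random parameters.

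\medskip
3. In Section \ref{structure} we show that a multiplicity so close to $s$ produces a finite group $\gK$ with an irreducible projective representation of dimension $e\in\{d,d/2,d/3\}$ such that $|\gK|$ barely exceeds $e^2$. For a counterexample, $\gK$ cannot be solvable. When $|\gK|=e^2$ the group is said to be {\it of central type}, and then it is solvable by a theorem of Howlett and Isaacs \cite{HI}. Using the extension of their theorem by Navarro and Rizo \cite{NR}, we prove in Section \ref{count} that non-solvable groups come so close to central type only for a sparse set of $e$. This is the only place where the classification of finite simple groups is needed. Ordinary characters of nearly maximal degree have been studied in \cite{HLS}.

\medskip
We obtain in this way the following statements, in which the group is arbitrary and all constants are absolute.

\begin{itemize}
\item There is a set $\mathcal E\subset\mathbb N$ with $|\mathcal E\cap[1,x]|=O(x^{0.97})$ such that, if $d\notin\mathcal E$, almost every vector is maximal spanning for every irreducible projective representation of dimension $d$ (Theorem \ref{main}). The null set of vectors may depend on the representation.
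\item In every dimension $d\ge2$, for almost every $v$, the kernel of $\mathcal B_v$ has dimension $O(d^{7/4}\sqrt{\log d})$. One orbit therefore always spans $(1-o(1))d^2$ dimensions (Corollary \ref{defect}).
\item A counterexample of large dimension is induced from a subgroup of index at most three. Modulo scalars, this subgroup acts on the inducing space, of dimension $e$, through a non-solvable finite group of order $e^2+O(e^{7/4}\sqrt{\log e})$ (Theorem \ref{shape}).
\end{itemize}

The conjecture is thus proved in a set of dimensions of density one, but not in all dimensions. The set $\mathcal E$ only records where our argument is inconclusive, and this includes all small $d$. We know no counterexample. Remark \ref{limit} describes what is missing for large $d$.

%-------------------------------------------------------------------------------
\section{Framework}\label{frame}
%-------------------------------------------------------------------------------

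This section reduces the problem to the injectivity of finitely many matrices and records the identities that these matrices satisfy.

\subsection{General}\label{general}

Scalar products are linear in the first variable. The space $\mathbb B(\HH)$ of operators is identified with $\HH\otimes\overline\HH$, where $\overline\HH$ is the conjugate space; conjugation by $\pi$ then becomes the ordinary representation $\pi\otimes\overline\pi$. The letter $C$ denotes absolute constants, which may vary from line to line. We refer to \cite[Ch.~6 and 11]{Is} for Clifford theory.

\begin{Definition}
For $(u,w)\in\HH\times\overline\HH$ let $\mathcal X_{u,w}$ be the linear span of the orbit of $u\otimes w$ under $\pi\otimes\overline\pi$. The {\rm defect} of $\pi$ is
\[
\dft(\pi):=\min_{u,w}\ \codim\mathcal X_{u,w}\,.
\]
\end{Definition}

\begin{Lemma}\label{generic}
For almost every $v\in\HH$ one has $\dim\ker\mathcal B_v=\dft(\pi)$.
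\end{Lemma}

\begin{proof}
The kernel of $\mathcal B_v$ is the orthogonal complement of $\mathcal X_{v,\overline v}$. Some minor of order $d^2-\dft(\pi)$, formed from finitely many vectors of the orbit of $u\otimes w$, is a non-zero polynomial in $(u,w)$. Substituting $(v,\overline v)$ gives a non-zero polynomial in the real coordinates of $v$, whose zeros form a null set.
\end{proof}

The spaces $\mathcal X_{u,w}$ do not change if we replace $\pi(\G)$ by the closure of the group $\mathbb T\pi(\G)$. {\it Until the end of Section \ref{structure} we therefore assume that $\G$ is a compact irreducible group of unitary operators on $\HH$, and that $\pi$ is the inclusion.} We write ${\sf h}$ for its Haar probability measure and $\wG$ for its unitary dual.

\subsection{The Fourier components of a pure tensor}\label{fourier}

For $\xi\in\wG$, acting in $\HH_\xi$, set
\[
\MM_\xi:=\Hom_\G\big(\HH\otimes\overline\HH,\HH_\xi\big)\,,\qquad m_\xi:=\dim\MM_\xi\,,\qquad s_\xi:=\dim\HH_\xi\,.
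\]
Then $\sum_\xi m_\xi s_\xi=d^2$, and we only consider those $\xi$ for which $m_\xi\ge1$. By Schur's lemma the formula $c\,c'^*=\langle c,c'\rangle\,{\sf id}$ defines a scalar product on $\MM_\xi$.

\begin{Definition}
The {\rm $\xi$-component} of $u\otimes w$ is the linear map
\[
\WW_{u,w}(\xi):\MM_\xi\to\HH_\xi\,,\qquad c\mapsto c(u\otimes w)\,.
\]
We put $k_\xi:=\min_{u,w}\dim\ker\WW_{u,w}(\xi)$.
\end{Definition}

The kernel of $\WW_{u,w}(\xi)$ consists of the intertwiners that vanish on $\mathcal X_{u,w}$. Its dimension is the multiplicity of $\xi$ in the quotient by $\mathcal X_{u,w}$. Each minimum $k_\xi$ is attained on a non-empty Zariski open set, so
\begin{equation}\label{sum}
\dft(\pi)=\sum_\xi s_\xi k_\xi\,.
\end{equation}

Fix $\xi$ and an orthonormal basis $(\varphi_i)$ of $\HH$. We abbreviate $\MM=\MM_\xi$, $\Ss=\HH_\xi$, $m=m_\xi$, $s=s_\xi$, and write in coordinates
\[
\WW_{u,w}(\xi)=\sum_{i,j=1}^d u_iw_jT_{ij}\,,\qquad T_{ij}\,c:=c(\varphi_i\otimes\overline{\varphi_j})\,.
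\]

\begin{Proposition}\label{orth}
The operators $T_{ij}:\MM\to\Ss$ satisfy the orthogonality relations
\begin{equation}\label{O1}
\sum_{i,j}T_{ij}^*XT_{ij}=\Tr(X)\,{\sf id}_\MM\,,\qquad X\in\mathbb B(\Ss)\,,
\end{equation}
\begin{equation}\label{O2}
\sum_jT_{ij}^*T_{kj}=\sum_jT_{ji}^*T_{jk}=\frac sd\,\delta_{ik}\,{\sf id}_\MM\,.
\end{equation}
\end{Proposition}

\begin{proof}
For $c,c'\in\MM$ one has
\[
\sum_{i,j}\langle XT_{ij}c,T_{ij}c'\rangle=\Tr(c'^*Xc)=\Tr(X)\langle c,c'\rangle\,,
\]
which is \eqref{O1}. The two partial traces of $c'^*c\in\mathbb B(\HH\otimes\overline\HH)$ commute with $\pi$ and $\overline\pi$ respectively, and have trace $s\langle c,c'\rangle$. Both are therefore equal to $(s/d)\langle c,c'\rangle\,{\sf id}$. Their matrix entries give \eqref{O2}.
\end{proof}

\begin{Remark}\label{inherit}
By \eqref{O2}, the map $(c_k)_k\mapsto\big(\sum_kT_{kj}c_k\big)_j$ from $\MM^d$ to $\Ss^d$ is a non-zero multiple of an isometry. Hence $m\le s$. Note also that both relations remain true when the $T_{ij}$ are restricted to a subspace of $\MM$.
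\end{Remark}

%-------------------------------------------------------------------------------
\section{Small multiplicities}\label{small}
%-------------------------------------------------------------------------------

We first dispose of the representations $\xi$ with $m_\xi\le d/2$. The number $g(c)$ below is the geometric rank of \cite{KMZ}, the tangent space argument comes from \cite{AKZ,CM}, and the use of invariance is an instance of the link between semistability and slice rank, cf.~\cite{De}.

\begin{Proposition}\label{half}
If $k_\xi>0$, then $d/2+1\le m_\xi\le s_\xi<2d$. At most three elements of $\wG$ have this property.
\end{Proposition}

\begin{proof}
Let $0\ne c\in\MM$, and let $g(c)$ be the codimension of the variety $\{(u,w)\mid c(u\otimes w)=0\}$. We claim that
\begin{equation}\label{gr}
g(c)\ge\min(d/2,s)\,.
\end{equation}
For $\sigma$ in the dual space $\Ss'$ put $B_\sigma(u,w):=\sigma\big(c(u\otimes w)\big)$. Stratifying the vectors $u$ by the rank of $w\mapsto c(u\otimes w)$, one sees that $g(c)$ is also the codimension of $\{(u,\sigma)\mid B_\sigma(u,\cdot)=0\}$. Stratifying now the functionals $\sigma$, one gets
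\[
g(c)=\min_r\,(r+\codim Y_r)\,,\qquad Y_r:=\{\sigma\mid{\rm rank}\,B_\sigma=r\}\,.
\]
Choose $r$ attaining the minimum, and a smooth point $\sigma_0$ of a component of $Y_r$ of maximal dimension. The tangent space $S_0$ of this component at $\sigma_0$ has codimension $a:=g(c)-r$. The left and right kernels $U_0,W_0$ of $B_{\sigma_0}$ have codimension $r$. The minors of order $r+1$ vanish on $Y_r$, and differentiating them at $\sigma_0$ gives $B_\sigma(U_0,W_0)=0$ for all $\sigma\in S_0$.

Regard the trilinear form $(u,w,\sigma)\mapsto B_\sigma(u,w)$ as an invariant vector $\tau\neq0$ in a tensor product of three irreducible unitary representations. We have found orthogonal projections $P_1,P_2,P_3$ in the three factors, of ranks $r,r,a$, such that $(1-P_1)(1-P_2)(1-P_3)\tau=0$. By Schur's lemma, a projection $P$ of rank $b$ in a factor of dimension $n$ satisfies $\|P\tau\|^2=(b/n)\|\tau\|^2$. Therefore
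\[
\|\tau\|^2\le\sum_{i=1}^3\|P_i\tau\|^2=\Big(\frac{2r}d+\frac as\Big)\|\tau\|^2,
\]
which proves \eqref{gr}.

If $k_\xi>0$, the variety of triples $([c],u,w)\in\mathbb P(\MM)\times\HH\times\overline\HH$ with $c(u\otimes w)=0$ projects onto $\HH\times\overline\HH$. Its dimension is then at least $2d$, so $g(c)\le m-1$ for some $c\neq0$. Since $m-1<s$, \eqref{gr} gives $m-1\ge d/2$. The remaining assertions follow from $m_\xi\le s_\xi$ and $\sum_\xi m_\xi s_\xi=d^2$.
\end{proof}

%-------------------------------------------------------------------------------
\section{Large multiplicities and Gaussian chaos}\label{large}
%-------------------------------------------------------------------------------

We now show that the orthogonality relations alone force generic injectivity, unless the matrix is almost square. Up to Theorem \ref{inject} no group is involved: $\MM$ and $\Ss$ are Hilbert spaces of dimensions $m\ge1$ and $s$, with $2\le s\le2d$, and $T_{ij}:\MM\to\Ss$ are any operators satisfying \eqref{O1} and \eqref{O2}. We write $T(u,w):=\sum_{i,j}u_iw_jT_{ij}$.

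\subsection{Creation and annihilation operators}\label{fock}

Equip $\mathbb C^d\times\mathbb C^d$ with the probability measure proportional to $\exp(-|u|^2-|w|^2)$. The corresponding $L^2$-space is the orthogonal sum of the Wiener chaoses $\PP_n$ \cite{Ja}. Here $\PP_n$ consists of the polynomials in $u,\overline u,w,\overline w$ of degree at most $n$ which are orthogonal to all those of smaller degree. On polynomials we use the operators
\[
a_i:=\frac{\partial}{\partial u_i}\,,\qquad\alpha_i:=\frac{\partial}{\partial\overline u_i}\,,\qquad b_j:=\frac{\partial}{\partial w_j}\,,\qquad\beta_j:=\frac{\partial}{\partial\overline w_j}\,.
\]
Integration by parts gives $u_i=a_i^*+\alpha_i$ and $w_j=b_j^*+\beta_j$. Each of these $4d$ operators $z$ maps $\PP_n$ to $\PP_{n-1}$, satisfies $zz^*=1+z^*z$, and commutes with the other ones and with their adjoints. The sum of all the $z^*z$ equals $n$ on $\PP_n$. Hence, for vector-valued $F$ and $F_i$ in the $n$-th chaos,
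\begin{equation}\label{number}
\sum_i\|a_iF\|^2\le n\|F\|^2\,,\qquad\Big\|\sum_ia_i^*F_i\Big\|^2\le(n+1)\sum_i\|F_i\|^2\,.
\end{equation}
The second inequality is the adjoint of the first one on $\PP_{n+1}$. The same bounds hold for $\alpha$, $b$ and $\beta$.

Multiplication by $T(u,w)$ splits as $D_++D_0+D_-$, where
\[
D_+:=\sum_{i,j}T_{ij}\,a_i^*b_j^*\,,\qquad D_0:=\sum_{i,j}T_{ij}\,(a_i^*\beta_j+\alpha_ib_j^*)\,,\qquad D_-:=\sum_{i,j}T_{ij}\,\alpha_i\beta_j
\]
change the degree by $2$, $0$ and $-2$ respectively. In the next lemma, $p$ and $q$ run over the pairs $(i,j)$.

\begin{Lemma}\label{cross}
One has $\sum_pT_pT_p^*=m\,{\sf id}_\Ss$. Moreover, for all $x_p\in\MM$ and $y_p\in\Ss$,
\[
\Big|\sum_{p,q}\langle T_qx_p,T_px_q\rangle\Big|\le\sum_p\|x_p\|^2\,,\qquad\Big|\sum_{p,q}\langle T_q^*y_p,T_p^*y_q\rangle\Big|\le\sum_p\|y_p\|^2\,.
\]
\end{Lemma}

\begin{proof}
Let $t_p^{\sigma\mu}$ be the entries of $T_p$ in orthonormal bases. Relation \eqref{O1} says that the $sm$ vectors $t^{\sigma\mu}:=(t_p^{\sigma\mu})_p$ are orthonormal in $\mathbb C^{d^2}$. This gives the first assertion. With $x^\mu:=(x_p^\mu)_p$ we have
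\[
\sum_{p,q}\langle T_qx_p,T_px_q\rangle=\sum_{\sigma,\mu,\mu'}\langle x^\mu,t^{\sigma\mu'}\rangle\,\overline{\langle x^{\mu'},t^{\sigma\mu}\rangle}\,.
\]
By the inequalities of Cauchy--Schwarz and Bessel, the modulus of this sum is at most $\sum_\mu\|x^\mu\|^2$. Orthonormality is symmetric in the indices $\sigma$ and $\mu$, so the same proof applies to the $T_p^*$.
\end{proof}

The operator $D_-^*$ is the delicate one, because there is no analogue of \eqref{O2} for the products $T_{ij}T_{kj}^*$. We estimate it only on the range of $D_+$, which will be enough.

\begin{Proposition}\label{estimates}
Let $F\in\PP_n\otimes\MM$, $H:=D_+F$ and $\ell:=n+2$. Then $\|D_0F\|\le3n\|F\|$. If $\ell^2\le s/2$, one also has
\begin{equation}\label{pm}
\|H\|\ge(\sqrt s-\ell)\|F\|\,,\qquad\|D_-^*H\|\le(\sqrt m+3\ell)\|H\|\,.
\end{equation}
\end{Proposition}

\begin{proof}
1. By \eqref{number}, \eqref{O2} and $s\le 2d$,
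\[
\Big\|\sum_ia_i^*\sum_jT_{ij}\beta_jF\Big\|^2\le n\sum_i\Big\|\sum_jT_{ij}\beta_jF\Big\|^2=\frac{ns}d\sum_j\|\beta_jF\|^2\le2n^2\|F\|^2.
\]
The other half of $D_0$ obeys the same bound, and $2\sqrt2\le3$.

\medskip
2. Inserting $a_ib_ja_k^*b_l^*=(\delta_{ik}+a_k^*a_i)(\delta_{jl}+b_l^*b_j)$ and using \eqref{O2}, one finds
\[
\|H\|^2=s\|F\|^2+\frac sd\sum_i\big(\|a_iF\|^2+\|b_iF\|^2\big)+\sum_{i,j,k,l}\big\langle T_{kl}\,a_ib_jF,\,T_{ij}\,a_kb_lF\big\rangle\,.
\]
By Lemma \ref{cross}, applied pointwise, the last sum has modulus at most $\sum_{i,j}\|a_ib_jF\|^2\le\ell^2\|F\|^2$. Thus $\|H\|^2\ge(s-\ell^2)\|F\|^2$. This gives the first inequality in \eqref{pm} and, since $m\le s$, also
\begin{equation}\label{FH}
\sqrt m\,\|F\|\le\sqrt2\,\|H\|\,.
\end{equation}

3. The same expansion for $D_-^*$, together with Lemma \ref{cross}, yields
\begin{equation}\label{expand}
\|D_-^*H\|^2\le(m+\ell^2)\|H\|^2+|E_\alpha|+|E_\beta|\,.
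\end{equation}
Here
\[
E_\alpha:=\sum_k\Big\langle\sum_iR_{ki}\,\alpha_iH,\,\alpha_kH\Big\rangle\,,\qquad R_{ki}:=\sum_jT_{ij}T_{kj}^*\,,
\]
and $E_\beta$ is obtained by replacing $\alpha$ by $\beta$ and transposing the indices of $T$. Two applications of \eqref{O2} give
\begin{equation}\label{RR}
\sum_k\Tr(R_{ki'}^*R_{ki})=\sum_{j,l}\Tr\Big[\Big(\sum_kT_{kj}^*T_{kl}\Big)T_{i'l}^*T_{ij}\Big]=\Big(\frac sd\Big)^2m\,\delta_{ii'}\,.
\end{equation}
Since $\alpha_i$ commutes with $D_+$, we have $\alpha_iH=\sum_{j,l}a_j^*b_l^*\,T_{jl}\,\alpha_iF$. Applying \eqref{number} twice, then \eqref{O1}, and finally \eqref{RR}, we obtain
\[
\begin{aligned}
\sum_k\Big\|\sum_iR_{ki}\,\alpha_iH\Big\|^2
&\le\ell^2\sum_{k,j,l}\Big\|\sum_iR_{ki}T_{jl}\,\alpha_iF\Big\|^2\\
&=\ell^2\sum_{i,i',k}\Tr(R_{ki'}^*R_{ki})\,\langle\alpha_iF,\alpha_{i'}F\rangle\ \le\ 4m\ell^3\|F\|^2.
\end{aligned}
\]
As $\sum_k\|\alpha_kH\|^2\le\ell\|H\|^2$, the Cauchy--Schwarz inequality and \eqref{FH} give
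\[
|E_\alpha|\le2\ell^2\sqrt m\,\|F\|\,\|H\|\le3\ell^2\|H\|^2.
\]
The term $E_\beta$ is estimated in the same way. So \eqref{expand} becomes $\|D_-^*H\|^2\le(m+7\ell^2)\|H\|^2$, which implies the second inequality in \eqref{pm}.
\end{proof}

\subsection{Generic injectivity}\label{injectivity}

\begin{Theorem}\label{inject}
If $T(u,w)$ has a non-zero kernel for every $(u,w)$, then
\[
s-m\le Cs^{3/4}\sqrt{\log s}\,.
\]
\end{Theorem}

\begin{proof}
Let $P(u,w)$ be the orthogonal projection onto $\ker T(u,w)$. It is a Borel function, being the pointwise limit of $(1+jT^*T)^{-1}$ as $j\to\infty$. Its expectation is a positive operator of trace at least $1$, so it has a unit eigenvector $c$ with eigenvalue at least $1/m$. Put $F(u,w):=P(u,w)c$, let $F_n$ be the component of $F$ in $\PP_n\otimes\MM$, and set $x_n:=\|F_n\|$. Then
\begin{equation}\label{ends}
TF=0\,,\qquad x_0\ge1/m\,,\qquad x_n\le1\ \text{ for all }n\,.
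\end{equation}

Suppose that $\ell=n+2$ satisfies $\ell^2\le s/2$. We test the equation $TF=0$ against the polynomial $H:=D_+F_n$. Only three components of $F$ contribute:
\[
0=\langle F,T^*H\rangle=\|H\|^2+\langle D_0F_{n+2},H\rangle+\langle F_{n+4},D_-^*H\rangle\,.
\]
Proposition \ref{estimates} gives
\begin{equation}\label{recursion}
(\sqrt s-\ell)\,x_n\le\|H\|\le(\sqrt m+6\ell)\max(x_{n+2},x_{n+4})\,.
\end{equation}
Let $\Delta:=\sqrt s-\sqrt m$. If $n+2\le\Delta/14$, then \eqref{recursion} applies and shows that
\[
\max(x_{n+2},x_{n+4})\ge\Big(1+\frac{\Delta}{2\sqrt s}\Big)x_n\,.
\]
Each use of this inequality raises the index by at most $4$. Starting from $n=0$, we can thus use it $\lfloor\Delta/56\rfloor$ times. In view of \eqref{ends},
\[
\Big(1+\frac{\Delta}{2\sqrt s}\Big)^{\lfloor\Delta/56\rfloor}\le m\le s\,.
\]
It follows that $\Delta^2\le C\sqrt s\,\log s$. Finally, $s-m\le2\sqrt s\,\Delta$.
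\end{proof}

We return to the representation $\pi$.

\begin{Corollary}\label{defect}
Let $d\ge2$. If $k_\xi>0$, then
\begin{equation}\label{saturated}
(s_\xi-m_\xi)+k_\xi\le Cd^{3/4}\sqrt{\log d}\,.
\end{equation}
Consequently $\dim\ker\mathcal B_v\le Cd^{7/4}\sqrt{\log d}\,$ for almost every $v\in\HH$.
\end{Corollary}

\begin{proof}
By Proposition \ref{half} we have $2\le s_\xi<2d$. A subspace of $\MM_\xi$ of dimension $m_\xi-k_\xi+1$ meets every kernel $\ker\WW_{u,w}(\xi)$ non-trivially. By Remark \ref{inherit}, Theorem \ref{inject} applies to the restrictions of the $T_{ij}$ to this subspace, and \eqref{saturated} follows. The sum \eqref{sum} has at most three non-zero terms, so Lemma \ref{generic} gives the last assertion.
\end{proof}

%-------------------------------------------------------------------------------
\section{The structure of a possible counterexample}\label{structure}
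%-------------------------------------------------------------------------------

By \eqref{saturated}, a counterexample of large dimension has a multiplicity which is almost as large as possible. In this section we translate this fact into group theory.

\subsection{Almost maximal multiplicities}\label{almost}

The following argument is a small doubling argument for Bohr sets, of a kind common in additive combinatorics.

\begin{Proposition}\label{bohr}
Suppose that $m_\xi>d/2$ and $m_\xi\ge(1-\epsilon)s_\xi$, where $0\le\epsilon\le2^{-16}$. Then $\gN:=\ker\xi$ is Abelian and of finite index, and $\HH$ is the sum of $t\le3$ joint eigenspaces of $\gN$, each of dimension $e=d/t$. If $\gI$ is the stabiliser of one of them, then $\gK:=\gI/\gN$ acts on it by an irreducible projective representation, and
\[
e^2\ge(1-2^{15}\epsilon)\,|\gK|\,.
\]
\end{Proposition}

\begin{proof}
Write $m=m_\xi$ and $s=s_\xi$, and let $\nu$ be the probability measure $|\Tr\pi(x)|^2\,d{\sf h}(x)$. Set
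\[
\gamma(x):=\frac1s\,{\rm Re}\Tr\xi(x)\,,\qquad|x|:=\sqrt{2-2\gamma(x)}\,,\qquad B(r):=\{x\in\G\mid|x|\le r\}\,.
\]
The number $|x|$ is the normalised Hilbert--Schmidt distance from $\xi(x)$ to the identity. It is therefore subadditive and invariant under inversion and conjugation.

The character formula for $m$ reads $\int\gamma\,d\nu=m/s$, so $\int|x|^2d\nu\le2\epsilon$. With $\delta:=2^{-7}$, Markov's inequality gives
\begin{equation}\label{mass}
\nu\big(B(\delta)\big)\ge1-2^{15}\epsilon\ge1/2\,.
\end{equation}
Hence ${\sf h}(B(\delta))\ge1/(2d^2)$. On the other hand $\gamma\ge1/2$ on $B(1)$ and $\int\gamma^2d{\sf h}\le s^{-2}$, so ${\sf h}(B(1))\le4/s^2<16/d^2$. Thus $B(1)$ does not contain $32$ disjoint translates of $B(\delta)$.

Let $\gN'$ be the subgroup generated by $B(\delta)$; it is open and normal. Suppose that some $x\in\gN'$ has $|x|>1$, and write it as a product of elements of $B(\delta)$. The lengths of consecutive partial products differ by at most $\delta$. Among these partial products there are then $x_0,\dots,x_{31}$ with $4k\delta\le|x_k|\le(4k+1)\delta$. The sets $x_kB(\delta)$ are disjoint and lie in $B(1)$, a contradiction. So $\gamma\ge1/2$ on $\gN'$, and the average of $\xi$ over $\gN'$ is a non-zero projection. It commutes with $\xi(\G)$, hence it is the identity. We conclude that $\gN'=\gN=B(\delta)$. In particular $\gN$ has finite index.

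By Clifford's theorem, $\pi|_\gN$ is the sum of $t$ inequivalent irreducible representations of a common dimension $f$, each repeated $e$ times. The vectors of $\HH\otimes\overline\HH$ fixed by $\gN$ form a space of dimension $te^2=d^2/(tf^2)$. This space contains the $\xi$-isotypic component, of dimension $ms>d^2/4$. Therefore $f=1$ and $t\le3$, and $\gN$ is Abelian. The stabiliser $\gI$ has index $t$ and acts irreducibly on its eigenspace, on which $\gN$ acts by scalars. Finally
\[
\nu(\gN)=\frac{te^2}{[\G:\gN]}=\frac{e^2}{|\gK|}\,,
\]
and \eqref{mass} completes the proof.
\end{proof}

\subsection{Abelian layers}\label{layers}

The case $m_\xi=s_\xi$ does occur, and Section \ref{large} says nothing about it. When the finite group above is solvable, one can construct a cyclic pure tensor along a normal series. The first paragraph of the inductive step is a standard fact, cf.~\cite[Th.~6.22]{Is}.

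\begin{Lemma}\label{solvable}
If $\G$ has a closed Abelian normal subgroup $\gN$ such that $\G/\gN$ is finite and solvable, then $\dft(\pi)=0$.
\end{Lemma}

\begin{proof}
For a normal subgroup $\gL\supset\gN$ of $\G$, let $\Theta_\gL$ be the set of classes of irreducible constituents of $\pi|_\gL$. They have a common dimension $f_\gL$. Put $W_\gL:=\bigoplus_{\theta\in\Theta_\gL}\overline\theta$, and call $\gL$ {\it good} if, for each $\theta\in\Theta_\gL$, the representation $\theta\otimes W_\gL$ of $\gL$ is generated by a pure tensor. The group $\gN$ is good, because $\theta$ is then one-dimensional and $\theta\otimes W_\gN$ is a sum of distinct characters. We must show that $\G$ is good. Using the derived series of $\G/\gN$, it suffices to pass from a good $\gL$ to a normal subgroup $\gL'\supset\gL$ with $\gL'/\gL$ Abelian.

Let $\psi\in\Theta_{\gL'}$. Choose a minimal subgroup $\gC$ between $\gL$ and $\gL'$ such that $\psi=\Ind_\gC^{\gL'}\kappa$ for some $\kappa$. We claim that $\theta:=\kappa|_\gL$ is irreducible. Otherwise we diagonalise the action of $\gC/\gL$ on the commutant of $\kappa(\gL)$. This gives $X\ne0$ and a non-trivial character $\chi$ of $\gC$, trivial on $\gL$, with $\kappa(x)X\kappa(x)^{-1}=\chi(x)X$. By Schur's lemma $X$ is a multiple of a unitary operator. Its eigenspaces are permuted transitively by $\gC$, with stabiliser $\ker\chi$. So $\kappa$ is induced from $\ker\chi$, contrary to minimality. Hence $\theta\in\Theta_\gL$ and $f_{\gL'}=[\gL':\gC]f_\gL$.

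Let $\tau$ be an irreducible constituent of $W_{\gL'}|_\gC$. The representation $W_{\gL'}$ is multiplicity free, with constituents of dimension $f_{\gL'}$. By Frobenius reciprocity, the multiplicity of $\tau$ in $W_{\gL'}|_\gC$ is at most
\[
\frac{[\gL':\gC]\dim\tau}{f_{\gL'}}=\frac{\dim\tau}{f_\gL}\,.
\]
Every constituent of $\tau|_\gL$ occurs exactly once in $W_\gL$, so the right side equals the multiplicity of $\tau$ in $\Ind_\gL^\gC W_\gL$. Thus $W_{\gL'}|_\gC$ is a quotient of $\Ind_\gL^\gC W_\gL$.

Now take a pure tensor generating $\theta\otimes W_\gL$. It generates $\Ind_\gL^\gC(\theta\otimes W_\gL)=\kappa\otimes\Ind_\gL^\gC W_\gL$ under $\gC$. Its image in the quotient $\kappa\otimes W_{\gL'}|_\gC$ is again a cyclic pure tensor. Under $\gL'$ this image generates $\Ind_\gC^{\gL'}(\kappa\otimes W_{\gL'}|_\gC)=\psi\otimes W_{\gL'}$, so $\gL'$ is good.
\end{proof}

\begin{Theorem}\label{shape}
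There is an absolute constant $d_0$ with the following property. If $d\ge d_0$ and $\dft(\pi)>0$, then $\pi$ is induced from a representation of a subgroup $\gI$ of index $t\le3$. The latter gives an irreducible projective representation, of dimension $e=d/t$, of a non-solvable finite quotient $\gK$ of $\gI$, and
\[
\big(1-Cd^{-1/4}\sqrt{\log d}\,\big)\,|\gK|\le e^2\le|\gK|\,.
\]
\end{Theorem}

\begin{proof}
Choose $\xi$ with $k_\xi>0$. By Proposition \ref{half} and Corollary \ref{defect}, for large $d$ the hypotheses of Proposition \ref{bohr} hold with $\epsilon=Cd^{-1/4}\sqrt{\log d}$. This gives $\gN$, $\gI$, $\gK$ and the left inequality; the right one holds for every irreducible projective representation. The group $\G/\gN$ permutes at most three eigenspaces, and the kernel of this action lies in $\gK$. If $\gK$ were solvable, so would be $\G/\gN$, and Lemma \ref{solvable} would give $\dft(\pi)=0$.
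\end{proof}

%-------------------------------------------------------------------------------
\section{Groups of nearly central type}\label{count}
%-------------------------------------------------------------------------------

It remains to show that the finite groups in Theorem \ref{shape} exist only for few values of $e$. We factor $e$ by Clifford theory, and then prove that $e$ has a large divisor belonging to a sparse set.

\subsection{A factorisation of the degree}\label{factor}

Let $\omega$ be an irreducible projective representation of dimension $e$ of a finite group $\gK$, and let $\gL$ be a normal subgroup. The restriction $\omega|_\gL$ has $t$ inequivalent irreducible constituents, of a common dimension $f$. We set
\[
\rho_\omega(\gL):=tf^2/|\gL|\,.
\]
One has $\rho_\omega(\gL)\le1$, with equality exactly when all the irreducible representations of $\gL$ with the given multiplier occur in $\omega$.

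\begin{Lemma}\label{chain}
There are non-trivial finite groups $\gA_j$ and positive integers $t_j,f_j$, for $1\le j\le r$, and an index $r_0\le r$, such that the following holds with $\rho_j:=t_jf_j^2/|\gA_j|$.
\begin{enumerate}
\item One has $e=\prod_jt_jf_j$, $\ e^2/|\gK|=\prod_j\rho_j\,$ and $\,\rho_j\le1$.
\item Each $\gA_j$ is a direct power of a simple group, and $t_jf_j$ divides $|\gA_j|^2|\Aut\gA_j|$. If $\gA_j$ is Abelian and $\rho_j<1$, then $f_j=1$.
\item For $j\le r_0$ the order of $\gA_j$ divides $|\gL|$, and $\rho_\omega(\gL)=\prod_{j\le r_0}\rho_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $|\gK|$, the trivial group requiring no triples. Let $\gA=\gA_1$ be a minimal normal subgroup of $\gK$, chosen inside $\gL$ if $\gL$ is non-trivial. Let $\theta$ be a constituent of $\omega|_\gA$, of dimension $f_1$, and let $\gI$ be its stabiliser, of index $t_1$. Then $\rho_1=\rho_\omega(\gA)\le1$. Clifford theory gives
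\[
\omega=\Ind_\gI^\gK\big(\widetilde\theta\otimes\eta\big)\,,
\]
where $\widetilde\theta$ is a projective extension of $\theta$ and $\eta$ is an irreducible projective representation of $\gI/\gA$. Thus $e=t_1f_1\dim\eta$ and $|\gK|=t_1|\gA|\,|\gI/\gA|$. The other triples come from the induction hypothesis applied to $\eta$, and the first assertion follows.

The degree $f_1$ divides $|\gA|$. The group $\gK$ acts on the twisted group algebra of $\gA$ by automorphisms which permute the lines spanned by the group elements. All such automorphisms form an extension of a subgroup of $\Aut\gA$ by $\Hom(\gA,\mathbb C^\times)$. So the orbit length $t_1$ divides $|\gA|\,|\Aut\gA|$. If $\gA$ is Abelian, the commutators of the operators $\omega(a)$, $a\in\gA$, define a $\gK$-invariant bicharacter on $\gA$. Its radical is $\gA$ or is trivial. In the first case $f_1=1$; in the second $f_1^2=|\gA|$ and $\rho_1=1$. This proves the second assertion.

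If $\gL$ is trivial we take $r_0=0$. Otherwise put $\gJ:=\gI\cap\gL$, and use the normal subgroup $\gJ/\gA$ in the induction hypothesis. The constituents of $\omega|_\gL$ lying over $\theta$ are the inequivalent representations $\Ind_\gJ^\gL(\widetilde\theta\otimes\zeta)$, where $\zeta$ runs over the constituents of $\eta|_{\gJ/\gA}$. The conjugates of $\theta$ fall into $t_1/[\gL:\gJ]$ orbits under $\gL$, and $\gK$ permutes these orbits transitively. Counting constituents and dimensions gives $\rho_\omega(\gL)=\rho_1\,\rho_\eta(\gJ/\gA)$, which proves the third assertion.
\end{proof}

We need three consequences of the classification of finite simple groups.

\begin{itemize}
\item By the order formulae, there are $O(X^{1/3})$ non-Abelian simple groups of order at most $X$. The same bound then holds for their direct powers $\gA$, so that
\begin{equation}\label{simple}
\sum_{|\gA|\ge y}|\gA|^{-1/2}=O(y^{-1/6})\,.
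\end{equation}
\item Every finite simple group $\gS$ is generated by two elements \cite{AG}. Hence $|\Aut\gS|\le|\gS|^2$.
\item Let ${\sf Z}$ be a central subgroup of a finite group ${\sf H}$ and $\lambda$ a linear character of ${\sf Z}$. If any two irreducible characters of ${\sf H}$ lying over $\lambda$ are conjugate under an automorphism of ${\sf H}$ preserving ${\sf Z}$, then ${\sf H}/{\sf Z}$ is solvable \cite[Th.~A]{NR}.
\end{itemize}

Lift $\omega$ to an ordinary representation of a finite central extension of $\gK$, and let ${\sf H}$ be the preimage of $\gL$. The last statement and Clifford's theorem then show that
\begin{equation}\label{NR}
\rho_\omega(\gL)=1\quad\Longrightarrow\quad\gL\ \text{is solvable}.
\end{equation}

\subsection{The exceptional dimensions}\label{exceptional}

\begin{Proposition}\label{sparse}
Let $\mathcal E_0$ be the set of integers $e$ for which some non-solvable finite group $\gK$ has an irreducible projective representation of dimension $e$ with $e^2\ge(1-e^{-1/5})|\gK|$. Then
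\[
|\mathcal E_0\cap[1,x]|\le x^{29/30+o(1)}.
\]
\end{Proposition}

\begin{proof}
It suffices to count the elements $e$ of $\mathcal E_0$ in $(x,2x]$, for large $x$. Put $y:=x^{1/5}$. For each $e$ choose $\gK$ and $\omega$, and apply Lemma \ref{chain} with $\gL$ the last term of the derived series of $\gK$. This group is perfect and non-trivial.

All the $\rho_j$, as well as their product, are at least $1-1/y>1/2$. In particular $|\gK|$ and the $|\gA_j|$ are at most $8x^2$. Call $j$ {\it deficient} if $\rho_j<1$. In that case $1/|\gA_j|\le1-\rho_j\le1/y$, so
\[
|\gA_j|\ge y\,.
\]
We shall use repeatedly that an integer of size $x^{O(1)}$ has $x^{o(1)}$ divisors.

\medskip
1. Suppose that $\gA=\gA_j$ is non-Abelian for some deficient $j$, say $\gA=\gS^n$. Then $e$ is a multiple of $t_jf_j$. This number is at least $(|\gA|/2)^{1/2}$ and divides $n!\,|\gA|^2|\Aut\gS|^n$. We have $|\gA|^2|\Aut\gS|^n\le|\gA|^4$ and $n=O(\log x)$. If $k$ is the number of primes up to $n$, the number of divisors of $n!$ is at most
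\[
\prod_{p\le n}\Big(1+\frac n{p-1}\Big)\le\binom{n+k}{k}=\exp(o(n))\,.
\]
So each $\gA$ allows only $x^{o(1)}$ values of $t_jf_j$. By \eqref{simple}, this case accounts for at most $x^{1+o(1)}y^{-1/6}=x^{29/30+o(1)}$ integers $e$.

\medskip
2. Suppose that $\gA=\gA_j$ has order $p^i$ for some deficient $j$, with $p$ prime and $i\ge2$. Then $f_j=1$, and $e$ is a multiple of $t_j$, where $(1-1/y)p^i\le t_j<p^i$.

If $i\le10$, then $t_j$ divides the integer $|\gA|^2|\Aut\gA|\le|\gA|^{12}$, so it takes $x^{o(1)}$ values for each $p^i$. The sum of $p^{-i}$ over the prime powers $p^i\ge y$ with $i\ge2$ is $O(y^{-1/2})$. We get at most $x^{9/10+o(1)}$ integers $e$.

If $i>10$, each $p^i$ allows at most $p^i/y$ values of $t_j$, and each value has at most $4x/p^i$ multiples up to $2x$. Since $p^i\le4x$, there are at most $x^{1/11+o(1)}$ such prime powers. We get at most $x^{4/5+1/11+o(1)}$ integers $e$.

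\medskip
3. From now on we assume that $\gA_j$ has prime order $p_j\ge y$ for every deficient $j$. Then $t_j$ divides $p_j^2(p_j-1)$ and $p_j/2<t_j<p_j$, so $t_j=p_j-1$. If two of these primes coincide, or if one of them divides $e$, then $e$ is divisible by $(p-1)^2$ or by $p(p-1)$ for some $p\ge y$. This accounts for $O(x/y)$ integers.

\medskip
4. We may thus assume that the product $P$ of the $p_j$, possibly empty, is squarefree and coprime to $e$. With Euler's function $\phi$, Lemma \ref{chain} gives
\begin{equation}\label{order}
\phi(P)\mid e\,,\qquad|\gK|=P\cdot\frac{e^2}{\phi(P)}\,,\qquad\frac{\phi(P)}P>\frac12\,.
\end{equation}
Suppose that $\gK$ has a non-Abelian composition factor $\gS$ with $Q:=\gcd(|\gS|,P)>1$. Then $|\gS|\ge y$, and $|\gS|/Q$ divides $e^2/\phi(P)$. Therefore $e^2$ is divisible by $N:=|\gS|\phi(Q)/Q\ge|\gS|/2$. The integers whose squares are divisible by $N$ are the multiples of a single integer, which is at least $\sqrt N$. For each $\gS$ there are $x^{o(1)}$ choices of $Q$. By \eqref{simple}, we again get at most $x^{29/30+o(1)}$ integers $e$.

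\medskip
5. In the remaining case, the orders of all non-Abelian composition factors of $\gK$ are coprime to $P$. We show that this cannot happen. Suppose that a prime $p\mid P$ divides $|\gL|$. By \eqref{order}, $p^2$ does not divide $|\gK|$, so $\gL$ has a chief factor $\gL_1/\gL_2$ of order $p$. The perfect group $\gL$ acts trivially on this cyclic group. Thus $\gL_1/\gL_2$ is a central Sylow subgroup of $\gL/\gL_2$, hence a direct factor by the Schur--Zassenhaus theorem. This is impossible in a perfect group.

Consequently $|\gL|$ is coprime to $P$, no index $j\le r_0$ is deficient, and $\rho_\omega(\gL)=1$. By \eqref{NR} the group $\gL$ is solvable, a contradiction.
\end{proof}

\begin{Theorem}\label{main}
There is a set $\mathcal E\subset\mathbb N$, with $|\mathcal E\cap[1,x]|=O(x^{0.97})$, having the following property. Let $\pi$ be an irreducible projective unitary representation of an arbitrary group $\G$ in a Hilbert space $\HH$ of finite dimension $d\notin\mathcal E$. Then for almost every $v\in\HH$
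\[
{\rm span}\,\big\{\pi(g)v\otimes\overline{\pi(g)v}\ \big|\ g\in\G\big\}=\mathbb B(\HH)\,.
\]
In particular, almost every orbit of $\pi$ does phase retrieval.
\end{Theorem}

\begin{proof}
Pass to a compact group as in Subsection \ref{general}, and suppose that $\dft(\pi)>0$. If $d$ exceeds a suitable absolute constant $d_1$, Theorem \ref{shape} gives $d=te$ with $t\le3$ and $e\in\mathcal E_0$, because then $Cd^{-1/4}\sqrt{\log d}\le e^{-1/5}$. So $\dft(\pi)=0$ for all $d$ outside
\[
\mathcal E:=\{1,\dots,d_1\}\cup\mathcal E_0\cup2\mathcal E_0\cup3\mathcal E_0\,.
\]
Proposition \ref{sparse} and Lemma \ref{generic} finish the proof.
\end{proof}

\begin{Remark}\label{limit}
The set $\mathcal E_0$ is infinite. For $q\ge4$ the non-solvable group $\gK=\mathbb F_q^2\rtimes{\rm GL}_2(\mathbb F_q)$ has an irreducible representation of dimension $e=(q-1)(q^2-1)$, and $e^2/|\gK|=(1-q^{-1})(1-q^{-2})$. This representation is not a counterexample. It is induced from a one-dimensional character, so the last two paragraphs of the proof of Lemma \ref{solvable} apply with $\gL$ trivial and $\gL'=\gK$. To obtain the conjecture in all large dimensions it would suffice to carry the induction of that lemma across the non-Abelian chief factors of the groups in Theorem \ref{shape}. We have not been able to do this in general.
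\end{Remark}

\end{document}
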